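\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Lipschitz regularity in Flow Matching and Diffusion Models:\\ a short proof by entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

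\begin{document}
\maketitle

\begin{abstract}
\noindent For H\"older perturbations of strongly log-concave targets, St\'ephanovitch proved a dimension-free one-sided Lipschitz estimate for flow-matching vector fields and diffusion scores. We give a short proof of this theorem in its general form. It rests on one fact: tilting a $\gamma$-strongly log-concave measure by a $\beta$-H\"older function with constant $K$ moves it by at most $2K\gamma^{-(1+\beta)/2}$ in $W_2$. This follows in a few lines from the inequalities of Pinsker and Talagrand. The exponential prefactor of the original estimate becomes a quadratic polynomial. We also recover the two-sided and time estimates, the Lipschitz transport from the Gaussian, and the resulting functional inequalities.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Generative flows and Lipschitz regularity}

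Flow matching and diffusion models sample a target law $p^\star$ on $\R^d$ by integrating a differential equation. Its drift $v_t$ is a conditional expectation along a path of Gaussian mixtures whose noise level $\sigma_t$ vanishes at $t=1$. Two solutions of $\dot x=v_t(x)$ separate at rate at most $\sup_x\lambda_{\max}(\nabla v_t(x))$. A dimension-free bound on the time integral of this rate makes the sampler stable and turns the flow into a Lipschitz transport map.

Such a bound requires a cancellation. The Jacobian of $v_t$ contains the term
\[
\frac{\sigma_t'}{\sigma_t}\Big(\Id-\frac{\Sigma}{\sigma_t^2}\Big),
\]
where $\Sigma$ is a posterior covariance, and $\sigma_t'/\sigma_t$ is not integrable at $t=1$. One must therefore estimate $\Sigma$ with a relative error that vanishes with the noise, uniformly in $x$ and $d$. \citet{S26}, cited below as [S], achieved this for targets with a rough log-density. Our purpose is to simplify the proof.

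\subsection{Previous works and contributions}
\subsubsection{Assumptions on the target distribution}

For $\gamma>0$, a function $V:\R^d\to\R\cup\{\infty\}$ is \emph{$\gamma$-convex} if $V-\gamma\|\cdot\|^2/2$ is convex. A probability density $e^{-V}$ with such a $V$ is \emph{$\gamma$-strongly log-concave}.

\begin{definition}[Weak log-concavity]
Let $\alpha,K>0$ and $\beta\in(0,1]$. We call a probability density $e^{-u+a}$ \emph{$(\alpha,\beta,K)$-weakly log-concave} when $u$ is $\alpha$-convex and $|a(x)-a(y)|\le K\|x-y\|^\beta$ on $\R^d$.
\end{definition}

This is the class studied in [S], except that we ask for no smoothness of $u$. The support may be bounded, and $a$ may be unbounded and nowhere differentiable.

\subsubsection{Previous work}

\paragraph{Covariance of a tilted measure.}
Each posterior has the form $\mu\propto e^a\nu$, where $\nu$ is $\gamma$-strongly log-concave and $\gamma$ is of order $\sigma_t^{-2}$ for small noise. The task is to compare $\Cov_\mu$ with $\Cov_\nu$ in terms of $\eps=K\gamma^{-\beta/2}$.

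For $\beta=1$, \citet{BP25} reduce this to a bound on $W_2(\mu,\nu)$, which they take from the $W_\infty$ estimate of \citet{KMP24}. They remark that Talagrand's inequality followed by the log-Sobolev inequality works as well. Both arguments use the Lipschitz constant of $a$, which may be infinite when $\beta<1$.

The only dimension-free proof we know for $\beta<1$ is that of [S], and it leaves the transport approach. It expands $\Cov_\mu-\Cov_\nu$ into tilted moments and reduces these to $\Var_\nu(d\mu/d\nu)$. This variance is bounded by inf-convolution of $a$ and Herbst's argument. A second estimate, based on a factorization of $d\mu/d\nu$, gives the linear order in $\eps$. The chain consists of Lemmas 3, 5, 6, 15 and Propositions 10, 11 of [S], and ends with a relative error $C\eps e^{C\eps^2}$. Bounded perturbations have their own argument.

\paragraph{Lipschitz transport maps.}
Dimension-free Lipschitz maps out of the Gaussian go back to \citet{Caf00}, and their construction by a flow to \citet{KM12}. For Lipschitz $a$, flow maps were studied by \citet{FMS24} and \citet{BP25}, and the Brenier map by \citet{Gwo26}. The H\"older case is Corollary 13 of [S].

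\subsubsection{Contributions}

\paragraph{The argument.}
We show that the transport approach extends to every $\beta\in(0,1]$. Let $H$ be the relative entropy of $\mu$ with respect to $\nu$. Then
\[
H\;\le\;\int a\,d(\mu-\nu)\;\le\;K\,\TV(\mu,\nu)^{1-\beta}\,W_1(\mu,\nu)^{\beta}\;\le\;\eps\sqrt{2H}.
\]
The first step is Jensen's inequality. The second holds because the mass common to $\mu$ and $\nu$ need not be moved. The third applies Pinsker's inequality to one factor and Talagrand's to the other. Thus $\sqrt{2H}\le2\eps$, and Talagrand's inequality gives $W_2(\mu,\nu)\le2\eps/\sqrt\gamma$.

This is Proposition~\ref{prop:key}, and it replaces the whole chain described above. The function $a$ is never smoothed, no exponential moment is estimated, and the relative error is $4\eps(1+\eps)$.

\paragraph{Lipschitz estimates.}
Theorem~\ref{thm:main} contains the main theorem of [S] (Theorem 1 there) and its variant for bounded perturbations. Its complete proof consists of Sections~\ref{app:classical}, \ref{app:key} and~\ref{app:main}. The rest of the paper derives the other regularity results, with two further shortcuts. The three concrete models are handled by one integration in the signal-to-noise ratio. The time estimate follows by applying the final Poincar\'e inequality to the posterior itself.

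\paragraph{What is borrowed.}
The comparison measure $\nu$, the Jacobian formula, and the choice between Brascamp--Lieb and Cram\'er--Rao according to the sign of $\sigma_t'$ are as in [S]. The passage from $W_2$ to covariances is taken from \citet{BP25}. Combining an entropy bound with a transport inequality is a standard device for Lipschitz or bounded potentials, in the tradition of \citet{Mar96}. Our addition is to use Pinsker's and Talagrand's inequalities together, with exponents $1-\beta$ and $\beta$.

\subsection{Models and notations}
\subsubsection{Notations}

For a square matrix, $\lambda_{\max}$ is the top eigenvalue of its symmetric part. We set $\Cov(U,V)=\E[(U-\E U)(V-\E V)^\top]$ and write $\Cov_\mu$ for the covariance matrix of $\mu$. We use the Wasserstein distances $W_p$, the distance $\TV(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$, and the relative entropy $H(\mu|\nu)=\int\log(d\mu/d\nu)\,d\mu$. The standard Gaussian law is $\gamma_d$.

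Primes are time derivatives, and pointwise statements concern times at which they exist. Schedules are absolutely continuous whenever we integrate in time. Constants $C$ never depend on $d$.

\subsubsection{Models}

\paragraph{Gaussian-mixture paths.}
Let $X_t=m_t(Z)+\sigma_t\xi$, with $Z\sim\pi$ and $\xi\sim\gamma_d$ independent. When $\sigma_t>0$, the posterior of $Z$ given $X_t=x$ and the velocity $v_t(x)=\E[X_t'\mid X_t=x]$ are
\begin{equation}\label{eq:v}
\pi^{t,x}(dz)\propto e^{-\|x-m_t(z)\|^2/2\sigma_t^2}\,\pi(dz),
\qquad
v_t(x)=\frac{\sigma_t'}{\sigma_t}\,x+\E_{\pi^{t,x}}\Big[m_t'(Z)-\frac{\sigma_t'}{\sigma_t}m_t(Z)\Big].
\end{equation}

\paragraph{Affine paths.}
The usual models all reduce to $X_t=f_tY+\bar g_t\xi$, with $Y\sim p^\star$ independent of $\xi$. For $(\alpha,\beta,K)$-weakly log-concave $p^\star=e^{-u+a}$ we put
\[
b_t=\frac{\bar g_t'}{\bar g_t},\quad c_t=f_t'-b_tf_t,\quad P_t=\alpha\bar g_t^2+f_t^2,\quad
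\bar\gamma_t=\frac{P_t}{\bar g_t^2},\quad
\eps_\star=K\alpha^{-\beta/2},\quad \Lambda=\exp\Big(\frac{4\eps_\star+2\eps_\star^2}{\beta}\Big).
\]

\begin{assumption}[Affine path]\label{as:affine}
The target is $(\alpha,\beta,K)$-weakly log-concave. The schedule $f$ is nondecreasing from $f_0=0$ to $f_1=1$. The schedule $\bar g$ is positive on $[0,1)$, with $\bar g_0=1$, $\bar g_1=0$ and $J:=\int_0^1(b_t)_+\,dt<\infty$.
\end{assumption}

This covers the three models of [S], where $\kappa>0$ below is their nondegeneracy constant.
\begin{itemize}
\item \emph{Lipman flow matching} \citep{Lip23}. Here $\bar g$ is nonincreasing and $f_{1/2}\wedge\bar g_{1/2}\ge\kappa$. Hence $J=0$ and $P_t\ge(\alpha\wedge1)\kappa^2$.
\item \emph{Diffusion models} \citep{Song21}. This is the special case $f_t=t$, $\bar g_t=\sqrt{1-t^2}$. Writing $p_t$ for the density of $X_t$, one has $v_t(x)=(x+\nabla\log p_t(x))/t$.
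\item \emph{Stochastic interpolants} \citep{ABV25}. Here $X_t=f_tY+G_t$ and $G_t=g_tX_0+\sigma_t\xi$, with an independent $X_0\sim\gamma_d$. The schedule $g$ decreases from $1$ to $0$, and $f+g\ge\kappa$. The noise $\sigma\le1$ vanishes at both ends and increases only on an interval $[0,\delta)$, where $g\ge\kappa$.

With $\bar g^2=g^2+\sigma^2$, Gaussian regression gives $\E[G_t'\mid G_t,Y]=b_tG_t$. So $v_t$ is the field of the affine path $(f,\bar g)$. Since $b_t\le\sigma_t\sigma_t'/\bar g_t^2$, we have $J\le1/(2\kappa^2)$. Also $P_t\ge(\alpha\wedge1)\kappa^2/2$.
\end{itemize}

\section{Lipschitz estimates}
\subsection{One-sided Lipschitz regularity}
\subsubsection{General one-sided Lipschitz estimate}

The two hypotheses are Assumptions 4 and 5 of [S].

\begin{assumption}\label{as:wlc}
The law of $m_t(Z)$ has an $(\alpha_t,\beta,K_t)$-weakly log-concave density $e^{-u_t+a_t}$.
\end{assumption}

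\begin{assumption}\label{as:var}
With $D_t:=1+\alpha_t\sigma_t^2$, one has $\Var_{\pi^{t,x}}(h^\top m_t'(Z))\le L_t^2\sigma_t^2/D_t$ for every $x$ and every unit vector $h$.
\end{assumption}

As in Lemma 13 of [S], a bound $\nabla^2u_t\preceq A_t\Id$ includes the requirement $u_t\in C^2(\R^d)$. Define
\[
\eps_t=K_t(\alpha_t+\sigma_t^{-2})^{-\beta/2},
\qquad
\cE_t=(1+2\eps_t)L_t+4\eps_t(1+\eps_t)\frac{|\sigma_t'|}{\sigma_t}.
\]

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:wlc} and~\ref{as:var} hold at a time $t$ with $\sigma_t>0$. For all $x\in\R^d$, the field \eqref{eq:v} satisfies:
\begin{itemize}
\item if $\sigma_t'\le0$, then $\displaystyle\lambda_{\max}(\nabla v_t(x))\le\frac{\cE_t+\sigma_t\sigma_t'\alpha_t}{D_t}$;
\item if $\sigma_t'\ge0$ and $\nabla^2u_t\preceq A_t\Id$, then $\displaystyle\lambda_{\max}(\nabla v_t(x))\le\frac{\cE_t+\sigma_t\sigma_t'A_t}{D_t}$.
\end{itemize}
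Moreover, for both $k=0$ and $k=1$,
\begin{equation}\label{eq:orig}
\cE_t\le6\exp\Big(\frac{K_t^2}{(\alpha_t+\sigma_t^{-2})^\beta}\Big)\Big(L_t+\frac{|\sigma_t'|}{\sigma_t}(K_t\sigma_t^\beta)^k\Big).
\end{equation}
If $\|a_t\|_\infty\le K_1$, then $\eps_t$ may be replaced by $\eps_t\wedge K_1$ in $\cE_t$.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{app:main}. Substituting \eqref{eq:orig} into the two bounds gives Theorem 1 of [S] with $C=6$. The last sentence gives Theorem 7 of [S]. Integration in time gives Theorems 2 and 3 of [S], which we state together.

\begin{corollary}\label{cor:integ}
Let Assumptions~\ref{as:wlc} and~\ref{as:var} hold for a.e.\ $t$, with $\int_0^1L_t/D_t\,dt\le A$. Let $\sigma:[0,1]\to[0,1]$ be a.e.\ positive and nonincreasing on some interval $[\delta,1]$. Fix $\chi\in[0,\beta)$ and assume one of the following.
\begin{itemize}
\item[(a)] For some $s\in[0,1)$: $|\sigma_t'|\vee\sigma_t^{-1}\le A$ on $[0,\delta]$, $K_t^2\alpha_t^{-\beta}\le A$ on $[0,\delta\vee s]$, and $K_t\le A\sigma_t^{-\chi}$ on $[s,1]$.
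\item[(b)] On $[0,\delta)$, $\sigma$ is nondecreasing and $\nabla^2u_t\preceq A\,\Id$. On $[0,1]$, $K_t\le A\sigma_t^{-\chi}$.
\end{itemize}
Then $\int_z^1\sup_x\lambda_{\max}(\nabla v_t(x))\,dt\le C$ for all $z\in[0,1]$. The constant depends on $A,\beta,\chi$, and also on $\sigma_s$ in case (a).
\end{corollary}

\subsubsection{Flow matching and diffusion settings}

\begin{corollary}\label{cor:affine}
Under Assumption~\ref{as:affine}, for $0\le z\le\tau\le1$,
\[
\int_z^\tau\sup_x\lambda_{\max}(\nabla v_t(x))\,dt\le\frac12\log\frac{P_\tau}{P_z}+\log\Lambda+(1+2\eps_\star)^2J.
\]
\end{corollary}

Both corollaries are proved in Section~\ref{app:cors}. The second contains Corollaries 1--3 of [S]. For stochastic interpolants, it does not need the condition $|g_t'f_t-f_t'g_t|\le K\sigma_t^q$ imposed there.

\subsection{Lipschitz regularity}

\begin{corollary}\label{cor:two}
Under Assumptions~\ref{as:wlc} and~\ref{as:var},
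\[
\|\nabla v_t(x)\|_{\op}\le\frac{|\sigma_t'|}{\sigma_t}+\frac{\cE_t}{D_t}.
\]
If $\nabla^2u_t\preceq A_t\Id$, the first term may be replaced by $\sigma_t|\sigma_t'|A_t/D_t$. Under Assumption~\ref{as:affine},
\[
\|\nabla v_t(x)\|_{\op}\le|b_t|+(1+2\eps_\star)^2\Big(|b_t|+\frac{f_tf_t'}{P_t}\Big).
\]
\end{corollary}

The proof is in Section~\ref{app:cors}. The last bound is at most $C/(1-t)$ when $|b_t|+f_tf_t'\le A/(1-t)$. This holds for diffusion models and under Assumption 8 of [S], so we recover Corollaries 4--7 of [S].

\subsection{Time-Lipschitz regularity}

Let $\bar\nu^{t,x}(dy)\propto e^{-u(y)-\|x-f_ty\|^2/2\bar g_t^2}\,dy$, and set
\[
R_t(x)=\|\E_{\bar\nu^{t,0}}Y\|+(1+2\eps_\star)\sqrt{d/\bar\gamma_t}+\frac{f_t}{P_t}\|x\|.
\]

\begin{theorem}\label{thm:time}
Let $p^\star$ be $(\alpha,\beta,K)$-weakly log-concave, and let $f\ge0$ and $\bar g>0$ be twice differentiable at $t$. The field of the affine path satisfies
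\[
\|\partial_tv_t(x)\|\le\Big(|b_t'|+\Lambda^2\frac{|c_t|\,|f_t'-2b_tf_t|}{P_t}\Big)\|x\|+\Big(|c_t'|+2\Lambda^2\frac{c_t^2f_t}{P_t}\Big)R_t(x).
\]
\end{theorem}

\begin{corollary}\label{cor:time}
Add to Assumption~\ref{as:affine} the conditions $\|\argmin u\|\le A\sqrt d$, $|b_t|+f_t'\le A/(1-t)$ and $|b_t'|+|f_t''|\le A/(1-t)^2$. Then, with $C$ depending on $A,\alpha,\beta,K$ and $\min_tP_t$,
\[
\|v_t(x)\|\le C\,\frac{\sqrt d+\|x\|}{1-t},\qquad\|\partial_tv_t(x)\|\le C\,\frac{\sqrt d+\|x\|}{(1-t)^2}.
\]
\end{corollary}

Both results are proved in Section~\ref{app:time}. Theorem~\ref{thm:time} is Theorem 4 of [S] with explicit constants. The conditions of Corollary~\ref{cor:time} follow from Assumption 9 of [S]. For diffusion models, the second bound passes to the score because $\partial_t\nabla\log p_t=v_t+t\,\partial_tv_t$.

\section{Application to functional inequalities}

Let $\Psi$ be a function on an interval $I$ such that $\Psi$, $\Psi''$ and $-1/\Psi''$ are convex. Put $\mathrm{Ent}_{\Psi,p}(\zeta)=\int\Psi(\zeta)\,dp-\Psi(\int\zeta\,dp)$. For locally Lipschitz $\zeta:\R^d\to I$, the Gaussian measure satisfies \citep{Cha04}
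\begin{equation}\label{eq:psi}
\mathrm{Ent}_{\Psi,\gamma_d}(\zeta)\le\frac12\int\Psi''(\zeta)\|\nabla\zeta\|^2\,d\gamma_d .
\end{equation}

\begin{theorem}\label{thm:fi}
Under Assumption~\ref{as:affine}, the flow of $v_t$ converges pointwise, as $t\to1$, to a map $T$ with
\[
T_\#\gamma_d=p^\star,\qquad\Lip(T)\le\alpha^{-1/2}\Lambda\,e^{(1+2\eps_\star)^2J}.
\]
Consequently, every $(\alpha,\beta,K)$-weakly log-concave $p^\star$ satisfies, for smooth $\zeta:\R^d\to I$,
\[
\mathrm{Ent}_{\Psi,p^\star}(\zeta)\le\frac{\Lambda^2}{2\alpha}\int\Psi''(\zeta)\|\nabla\zeta\|^2\,dp^\star .
\]
\end{theorem}

The proof is in Section~\ref{app:fi}. The second assertion is Theorem 6 of [S] with an explicit constant. The choice $\Psi(x)=x^2$ gives the Poincar\'e inequality with constant $\Lambda^2/\alpha$, and $\Psi(x)=x\log x$ gives the log-Sobolev inequality.

\section{Discussion and open problems}

\paragraph{The role of Pinsker's inequality.}
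If one bounds $\TV(\mu,\nu)$ by $1$ in the proof of Proposition~\ref{prop:key}, one gets $\sqrt\gamma\,W_2(\mu,\nu)\le(2\eps)^{1/(2-\beta)}$. For $\beta<1$, this is better when $\eps$ is large, but it misses the linear order required by \eqref{eq:orig} when $\eps$ is small. That order is optimal. Indeed, for $\nu=\gamma_1$ and $a(y)=K|y|^\beta$, integration by parts gives $\Var_\mu(Y)=1+\beta K\,\E_\mu|Y|^\beta$.

\paragraph{Constants.}
For $\beta=1$, \citet{BP25} obtain $\eps$ where we have $2\eps$. We do not know the best constant for $\beta<1$.

\paragraph{Sampling.}
The $\sqrt d/N$ sampling rates of [S] come from a separate analysis of Euler schemes, which we do not revisit. Corollaries~\ref{cor:affine}--\ref{cor:time} supply the stability, Lipschitz, growth and time bounds on $v_t$ that it uses.

\appendix

\section{Technical lemmas}
\subsection{Classical inequalities}\label{app:classical}

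Let $\mu,\nu$ be probability measures on $\R^d$ with finite second moments. Pinsker's inequality and Kantorovich--Rubinstein duality \citep{Vil09} state that
\begin{equation}\label{eq:pinsker}
\TV(\mu,\nu)\le\sqrt{H(\mu|\nu)/2},\qquad W_1(\mu,\nu)=\sup_{\Lip(\varphi)\le1}\int\varphi\,d(\mu-\nu).
\end{equation}
If $\nu$ is $\gamma$-strongly log-concave, the inequalities of Talagrand \citep{Tal96,OV00} and of \citet{BL76} state that
\begin{equation}\label{eq:tal}
W_1(\mu,\nu)\le W_2(\mu,\nu)\le\sqrt{2H(\mu|\nu)/\gamma},\qquad\Cov_\nu\preceq\gamma^{-1}\Id .
\end{equation}
Both hold for potentials defined on a convex domain; see \citet{BL00}.

If moreover $\nu=e^{-V}$ with $V\in C^2(\R^d)$ and $\nabla^2V\preceq A\,\Id$, we have the Cram\'er--Rao bound
\begin{equation}\label{eq:cr}
\Cov_\nu\succeq A^{-1}\Id .
\end{equation}
To see it, take a unit vector $h$ and $Y\sim\nu$. Integration by parts gives $\E[h^\top(Y-\E Y)\,\partial_hV(Y)]=1$ and $\E[(\partial_hV)^2]=\E[\partial_h^2V]\le A$. Now apply Cauchy--Schwarz.

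\subsection{H\"older tilts of strongly log-concave measures}\label{app:key}

\begin{proposition}\label{prop:key}
Let $\nu$ be $\gamma$-strongly log-concave, let $a$ be $\beta$-H\"older with constant $K$, and let $\mu\propto e^a\nu$. With $\eps=K\gamma^{-\beta/2}$,
\[
W_2(\mu,\nu)\le\frac{2\eps}{\sqrt\gamma},\qquad
\Cov_\mu\preceq\frac{(1+2\eps)^2}{\gamma}\Id,\qquad
\|\Cov_\mu-\Cov_\nu\|_{\op}\le\frac{4\eps(1+\eps)}{\gamma}.
\]
If $\|a\|_\infty\le K_1$, the same bounds hold with $K_1$ in place of $\eps$.
\end{proposition}

\begin{proof}
Since $\nu$ has Gaussian tails and $a$ grows at most linearly, $\mu$ has all its moments and $H:=H(\mu|\nu)$ is finite. We may assume that $q:=\TV(\mu,\nu)>0$. By Jensen's inequality,
\[
H=\int a\,d\mu-\log\int e^a\,d\nu\le\int a\,d(\mu-\nu).
\]
Write $\mu-\nu=q(\mu_+-\mu_-)$, where $\mu_\pm=(\mu-\nu)_\pm/q$ are probability measures. By duality, $W_1(\mu,\nu)=q\,W_1(\mu_+,\mu_-)$. If $(U_+,U_-)$ is a $W_1$-optimal coupling of $\mu_+$ and $\mu_-$, concavity of $r\mapsto r^\beta$ gives
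\[
\int a\,d(\mu-\nu)=q\,\E[a(U_+)-a(U_-)]\le qK\big(\E\|U_+-U_-\|\big)^\beta=Kq^{1-\beta}W_1(\mu,\nu)^\beta .
\]
By \eqref{eq:pinsker} and \eqref{eq:tal}, $q\le\sqrt{2H}$ and $W_1(\mu,\nu)\le\sqrt{2H/\gamma}$. Therefore $H\le\eps\sqrt{2H}$, that is, $\sqrt{2H}\le2\eps$. The bound on $W_2$ now follows from \eqref{eq:tal}. If $|a|\le K_1$, use instead $H\le2K_1q\le K_1\sqrt{2H}$.

Next, let $(U,V)$ be a $W_2$-optimal coupling of $\mu$ and $\nu$, and let $h$ be a unit vector. Let $s_\mu,s_\nu$ be the standard deviations of $h^\top U$ and $h^\top V$. Standard deviation is a seminorm dominated by the $L^2$ norm, so
\[
|s_\mu-s_\nu|\le W_2(\mu,\nu)\le2\eps/\sqrt\gamma .
\]
Since $s_\nu\le1/\sqrt\gamma$ by \eqref{eq:tal}, we get $s_\mu\le(1+2\eps)/\sqrt\gamma$ and $|s_\mu^2-s_\nu^2|\le2\eps(2+2\eps)/\gamma$.
\end{proof}

\subsection{Location of the mean}

The following standard fact is used only for Corollary~\ref{cor:time}.

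\begin{lemma}\label{lem:mean}
Let $u$ be $\alpha$-convex and lower semicontinuous, let $r\ge0$, and let $Y$ have density proportional to $e^{-V}$, where $V=u+r\|\cdot\|^2/2$. Then $\|\E Y\|\le\|\argmin u\|+\sqrt{d/(\alpha+r)}$.
\end{lemma}

\begin{proof}
Put $\gamma=\alpha+r$, $y_0=\argmin u$ and $y_*=\argmin V$. If $r>0$, the inequalities $V(y_*)\le V(y_0)$ and $u(y_0)\le u(y_*)$ give $\|y_*\|\le\|y_0\|$. If $r=0$, the two points coincide.

The convex function $V-\gamma\|\cdot-y_*\|^2/2$ is minimal at $y_*$, hence nondecreasing along rays from $y_*$. Thus, for $\eta\in(0,1)$,
\[
V(y_*+\eta(y-y_*))\le V(y)-\tfrac\gamma2(1-\eta^2)\|y-y_*\|^2 .
\]
Exponentiate the negatives of both sides, integrate in $y$, and apply Jensen's inequality. This gives $\eta^{-d}\ge\exp\big(\frac\gamma2(1-\eta^2)\E\|Y-y_*\|^2\big)$. Letting $\eta\to1$ yields $\E\|Y-y_*\|^2\le d/\gamma$.
\end{proof}

\section{Proofs of the Lipschitz estimates}
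\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
We drop the index $t$. The posteriors $\pi^{t,x}$ form an exponential family in $x$ with statistic $m/\sigma^2$. This statistic has all exponential moments, and $m'$ is square integrable by Assumption~\ref{as:var}. We may therefore differentiate \eqref{eq:v} under the integral:
\[
\nabla v(x)=\frac{\sigma'}{\sigma}\Big(\Id-\frac{\Cov_\mu}{\sigma^2}\Big)+\frac{\Gamma}{\sigma^2},
\]
where $\Gamma=\Cov_{\pi^{t,x}}(m',m)$ and $\mu$ is the law of $m(Z)$ under $\pi^{t,x}$.

By Assumption~\ref{as:wlc}, $\mu\propto e^a\nu$, where $\nu(dy)\propto e^{-u(y)-\|x-y\|^2/2\sigma^2}dy$ is $\gamma$-strongly log-concave with $\gamma=\alpha+\sigma^{-2}=D/\sigma^2$. Write
\begin{equation}\label{eq:split}
\nabla v(x)=\sigma\sigma'M+B,\qquad
M=\frac1{\sigma^2}\Big(\Id-\frac{\Cov_\nu}{\sigma^2}\Big),\qquad
B=\frac{\Gamma}{\sigma^2}-\frac{\sigma'}{\sigma^3}(\Cov_\mu-\Cov_\nu).
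\end{equation}
Cauchy--Schwarz, Assumption~\ref{as:var} and Proposition~\ref{prop:key} give $\|\Gamma\|_{\op}\le L(1+2\eps)/\gamma$. With the last bound of that proposition, we obtain
\[
\|B\|_{\op}\le\cE/D .
\]
If $\|a\|_\infty\le K_1$, the proposition also allows $\eps\wedge K_1$ in place of $\eps$.

By \eqref{eq:tal}, $M\succeq(\alpha/D)\Id$, which proves the first case. If $\nabla^2u\preceq A\,\Id$, then \eqref{eq:cr} gives $\Cov_\nu\succeq(A+\sigma^{-2})^{-1}\Id$. Since $A\ge\alpha$, it follows that $M\preceq\frac{A}{1+A\sigma^2}\Id\preceq(A/D)\Id$, which proves the second case.

Finally, $2\eps\le1+\eps^2$ shows that each of $1+2\eps$, $4\eps(1+\eps)$ and $4(1+\eps)$ is at most $6e^{\eps^2}$. Together with $\eps\le K\sigma^\beta$, this proves \eqref{eq:orig} for $k=0$ and $k=1$.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:integ}, \ref{cor:affine} and~\ref{cor:two}}\label{app:cors}

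\begin{proof}[General paths]
In \eqref{eq:split} we always have $0\preceq M\preceq\sigma^{-2}\Id$, and $M\preceq(A_t/D_t)\Id$ under the Hessian bound. This proves the first two claims of Corollary~\ref{cor:two}.

In both cases of Corollary~\ref{cor:integ}, $\eps_t\le\min(K_t\sigma_t^\beta,K_t\alpha_t^{-\beta/2})\le A\vee\sqrt A$. Hence
\[
\cE_t/D_t\le C\big(L_t/D_t+\eps_t|\sigma_t'|/\sigma_t\big).
\]
On an interval where $\sigma$ is monotone and $K_t\le A\sigma_t^{-\chi}$,
\[
\int\eps_t\frac{|\sigma_t'|}{\sigma_t}\,dt\le A\int\sigma_t^{\beta-\chi-1}|\sigma_t'|\,dt\le\frac{A}{\beta-\chi}.
\]
Case (b) now follows from Theorem~\ref{thm:main}, since $\sigma_t\sigma_t'\alpha_t\le0$ on $[\delta,1]$ and $\int_0^\delta A\sigma_t\sigma_t'\,dt\le A/2$.

In case (a), the same argument handles $[\delta\vee s,1]$. On $[0,\delta]$, use the first claim of Corollary~\ref{cor:two} and $|\sigma_t'|/\sigma_t\le A^2$. If $\delta<s$, use Theorem~\ref{thm:main} on $[\delta,s]$, where $\int_\delta^s|\sigma_t'|/\sigma_t\,dt\le\log(1/\sigma_s)$. All these majorants are nonnegative, so the bound is uniform in $z$.
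\end{proof}

\begin{proof}[Affine paths]
Since $X_t'=b_tX_t+c_tY$, we have
\begin{equation}\label{eq:aff}
v_t(x)=b_tx+c_t\,\E_{\rho^{t,x}}Y,\qquad
\rho^{t,x}(dy)\propto\exp\Big(\frac{f_t}{\bar g_t^2}\langle x,y\rangle-\frac{f_t^2}{2\bar g_t^2}\|y\|^2\Big)p^\star(y)\,dy.
\end{equation}
The posterior $\rho^{t,x}\propto e^a\bar\nu^{t,x}$ is $(\bar\gamma_t,\beta,K)$-weakly log-concave. Put
\[
\bar\eps_t=K\bar\gamma_t^{-\beta/2}\le\eps_\star,\qquad
w_t=\frac{\bar\gamma_t'}{2\bar\gamma_t}=\frac{f_tc_t}{P_t}=\frac{f_tf_t'-b_tf_t^2}{P_t}.
\]
Differentiating \eqref{eq:aff} in $x$ and applying Proposition~\ref{prop:key}, we find
\[
\nabla v_t(x)=b_t\Id+w_t\,\bar\gamma_t\Cov_{\rho^{t,x}},\qquad0\preceq\bar\gamma_t\Cov_{\rho^{t,x}}\preceq(1+2\bar\eps_t)^2\Id .
\]
As $|w_t|\le|b_t|+f_tf_t'/P_t$, the last claim of Corollary~\ref{cor:two} follows.

For Corollary~\ref{cor:affine}, let $F_t=(4\bar\eps_t+2\bar\eps_t^2)/\beta\in[0,\log\Lambda]$. Then
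\[
b_t+w_t=\tfrac12(\log P_t)',\qquad F_t'=-4\bar\eps_t(1+\bar\eps_t)w_t,\qquad(w_t)_-\le(b_t)_+ .
\]
Writing $(w_t)_+=w_t+(w_t)_-$, we get
\[
\lambda_{\max}(\nabla v_t(x))\le b_t+(1+2\bar\eps_t)^2(w_t)_+\le\tfrac12(\log P_t)'-F_t'+(1+2\eps_\star)^2(b_t)_+ .
\]
The right side is integrable on $[0,1]$: $P$ is positive and absolutely continuous, and $F$ is bounded with $F_t'\le C(b_t)_+$. Integrating over $[z,\tau]$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fi}}\label{app:fi}

\begin{proof}
By Corollary~\ref{cor:two} and \eqref{eq:aff}, $\Lip(v_t)+\|v_t(0)\|$ is integrable on $[0,\tau]$ for every $\tau<1$. So the flow $\Phi_t$ of $v_t$ is defined on $[0,1)$. Differentiating $\E\varphi(X_t)$ for test functions $\varphi$ shows that the laws $p_t$ of $X_t$ solve $\partial_tp_t+\nabla\cdot(p_tv_t)=0$. Moreover,
\begin{equation}\label{eq:length}
\int_0^1\!\!\int\|v_t\|\,dp_t\,dt\le\int_0^1\E\|X_t'\|\,dt<\infty .
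\end{equation}
Under these two integrability conditions, a weakly continuous solution of the continuity equation is the image of its initial value under the flow \citep[Proposition 8.1.8]{AGS08}. Hence $(\Phi_t)_\#\gamma_d=p_t$.

Gr\"onwall's lemma, Corollary~\ref{cor:affine} and $P_0=\alpha$ give
\[
\Lip(\Phi_\tau)\le(P_\tau/\alpha)^{1/2}\Lambda\,e^{(1+2\eps_\star)^2J}.
\]
By \eqref{eq:length}, $\gamma_d$-almost every trajectory has finite length. So $\Phi_\tau$ converges almost everywhere as $\tau\to1$, and then everywhere, by the uniform Lipschitz bound. Since $X_\tau\to Y$ and $P_\tau\to1$, the limit $T$ has the stated properties.

For the second assertion, take $f_t=t$ and $\bar g_t=1-t$, so that $J=0$. Apply \eqref{eq:psi} to $\zeta\circ T$, using $\|\nabla(\zeta\circ T)\|\le\Lip(T)\,\|\nabla\zeta\|\circ T$ almost everywhere.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:time} and Corollary~\ref{cor:time}}\label{app:time}

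\begin{proof}
Write $\rho=\rho^{t,x}$ and $\bar\nu=\bar\nu^{t,x}$. By Proposition~\ref{prop:key} and \eqref{eq:tal},
\[
\|Y\|_{L^2(\rho)}\le\|Y\|_{L^2(\bar\nu)}+W_2(\rho,\bar\nu)\le\|\E_{\bar\nu}Y\|+(1+2\eps_\star)\sqrt{d/\bar\gamma_t}.
\]
The map $x\mapsto\E_{\bar\nu^{t,x}}Y$ has Jacobian $f_t\bar g_t^{-2}\Cov_{\bar\nu^{t,x}}$, whose norm is at most $f_t/P_t$. Hence $\|Y\|_{L^2(\rho)}\le R_t(x)$.

Differentiating the exponent in \eqref{eq:aff} with respect to $t$ gives
\[
\partial_t\E_\rho Y=\bar g_t^{-2}\Cov_\rho(Y,\psi(Y)),\qquad\psi(y)=(f_t'-2b_tf_t)\langle x,y\rangle-f_tc_t\|y\|^2 .
\]
The measure $\rho$ is $(\bar\gamma_t,\beta,K)$-weakly log-concave and $\bar\eps_t\le\eps_\star$. By Theorem~\ref{thm:fi}, whose proof used no time estimate, it satisfies the Poincar\'e inequality with constant $\Lambda^2/\bar\gamma_t$. Apply this to $\psi$ and to linear forms, and use Cauchy--Schwarz:
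\[
\|\partial_t\E_\rho Y\|\le\frac{\Lambda^2}{\bar g_t^2\bar\gamma_t}\|\nabla\psi\|_{L^2(\rho)}\le\frac{\Lambda^2}{P_t}\Big(|f_t'-2b_tf_t|\,\|x\|+2f_t|c_t|\,R_t(x)\Big).
\]
Since $\partial_tv_t(x)=b_t'x+c_t'\,\E_\rho Y+c_t\,\partial_t\E_\rho Y$, Theorem~\ref{thm:time} follows.

Under the conditions of Corollary~\ref{cor:time}, Lemma~\ref{lem:mean} gives $R_t(x)\le C(\sqrt d+\|x\|)$. We also have
\[
|c_t|+|f_t'-2b_tf_t|\le\frac{C}{1-t},\qquad|c_t'|=|f_t''-b_t'f_t-b_tf_t'|\le\frac{C}{(1-t)^2}.
\]
Insert these bounds into Theorem~\ref{thm:time} and into $\|v_t(x)\|\le|b_t|\,\|x\|+|c_t|R_t(x)$.
\end{proof}

\end{document}
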